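\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\dMT}{d_{\rm MT}}
\newcommand{\dR}{d_{\rm R}}
\newcommand{\BV}{{\rm BV}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\hx}{\widehat x}
\newcommand{\hy}{\widehat y}
\newcommand{\hz}{\widehat z}
\newcommand{\hI}{\widehat I}
\newcommand{\hJ}{\widehat J}
\newcommand{\ress}{r_{\rm ess}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}
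\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{The Milnor--Thurston determinant\\ up to the essential spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a piecewise monotone interval map with a constant weight on each branch,
Rugh identified the zeros of the Milnor--Thurston determinant with the inverse
peripheral eigenvalues of the transfer operator. The corresponding results for
variable weights need continuity of the weights, at least at periodic points.

We treat any countable family of monotone branches, with arbitrary weights of
summable variation, on any Banach space of bounded functions satisfying a mild
condition. The determinant extends meromorphically up to the essential spectrum,
and its order at each point is a difference of two algebraic multiplicities.
This removes the continuity hypothesis and can enlarge the known disc, even for
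constant weights. For a single map we also allow weights of bounded
$p$-variation, in particular H\"older weights, and find the optimal disc.
\end{abstract}

\section{Introduction}

Milnor and Thurston \cite{MT} encoded the critical orbits of a piecewise monotone
map in a finite matrix of power series. When the entropy is positive, it can be
read from the smallest zero of the determinant $\dMT(t)$ of this matrix. Rugh
and Tan Lei \cite{RT} developed a version with a constant weight on each branch.
In that setting Rugh \cite[Theorem 3.1]{R} proved that the zeros of $\dMT$ in the
disc $|t|<1/\rho_\infty$ are, with multiplicity, the inverse eigenvalues of the
transfer operator $L$ on a space of step functions. Here $\rho_\infty$ is the
maximal growth rate of the weights along forward orbits.

Weights of bounded variation (BV) have a longer history. For a single map,
Baladi and Keller \cite{BK} and Ruelle \cite{Ru} related the spectrum to a zeta
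function, and Baladi \cite{B} introduced an infinite kneading matrix for weights
which are constant on homtervals and continuous at periodic points. Baladi and
Ruelle \cite{BR} considered families of branches whose domains may overlap. They
proved the spectral interpretation of their determinant on BV, for
$|t|<1/\rho_\infty$, when the weights are continuous. Reversing time gives a
second disc, governed by backward orbits. Gou\"ezel \cite{G} allowed jumps, but
not at periodic points. As pointed out in \cite{R}, this leaves out some of the
maps of Milnor and Thurston.

We prove one theorem for all such families, with no continuity assumption and no
preferred function space. An exact Leibniz rule on point germs splits the
transfer operator as $L=T+N$, where $T$ transports the derivative of a function
and $N$ integrates against the derivatives of the weights. Let $X$ be a Banach
space of bounded Borel functions on which $L$ acts and which contains BV (less
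is needed, see Definition \ref{def adm}). Theorem \ref{thm main} says that
$\dMT(1/\lambda)$ is meromorphic on the unbounded component of the complement of
the essential spectrum of $L$ on $X$, and that
\[
 \ord_{\lambda}\dMT(1/\,\cdot\,)=m_L(\lambda)-m_T(\lambda),
\]
where $m_L$ and $m_T$ denote algebraic multiplicities.

For $X=\BV$ and $|\lambda|>\rho_\infty$ the second term vanishes. We thus obtain
the theorem of Baladi--Ruelle and Gou\"ezel for arbitrary BV weights (Corollary
\ref{cor BV}), and Rugh's theorem is another special case. Other spaces give
more. Proposition \ref{prop best} identifies the best disc which any choice of
$X$ can give, and Proposition \ref{prop Vp} provides explicit discs from spaces
of bounded $p$-variation. In Example \ref{ex tree} both classical discs have
radius $1/3$. Ours has radius $1/\sqrt8$, contains a new zero and a new pole, and
cannot be enlarged.

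Section \ref{sec rough} goes beyond bounded variation. For a piecewise monotone
map with a weight of bounded $p$-variation, the spectral interpretation holds
for $|t|<1/\rho_q$, where $1/p+1/q=1$ and $\rho_q$ is the growth rate of the
$\ell^q$ norm of the weights of the cylinders (Theorem \ref{thm rough}). The
circle $|t|=1/\rho_q$ can be a natural boundary. For $\dMT$ this result uses a
condition on the number of fixed points, which holds for all piecewise expanding
maps and cannot simply be dropped. We do not treat such weights for overlapping
branches.

Point germs and the splitting of $L$ for constant weights come from \cite{R,RT};
kneading determinants of pairs of operators appear in \cite{AS}. The use of a
bounded integral kernel in place of the kneading matrix is due to \cite{BR}.
Baillif and Baladi \cite{BB} express orders of zeros as alternating sums of
multiplicities for smooth transversal branches in higher dimensions, under
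axioms on the spaces and on the meromorphy of certain traces. In our setting the
meromorphy of the traces is part of the conclusion.

\section{Point germs and bounded variation}

Fix a compact interval $I=[a,b]$. The point germs are the symbols $x^+$
($a\le x<b$) and $x^-$ ($a<x\le b$). They are ordered together with the points by
$x^-<x<x^+<y^-$ for $x<y$. We write $\hx$ for a germ with base point $x$, and
$\phi(\hx)$ for the corresponding one-sided limit of a function $\phi$. The set
$\hI$ of germs has the Borel structure of a disjoint union of two intervals. For
$J=(\alpha,\beta)$ we put $\hJ=[\alpha^+,\beta^-]\subset\hI$.

Let $\cB$ be the space of bounded Borel functions $\phi:I\to\C$ with
$\phi(a)+\phi(b)=0$, with the uniform norm. For $1\le p<\infty$ and an interval
$J$ set
\[
 \var_p(\phi,J)=\sup\Big\{\Big(\sum_i|\phi(x_{i+1})-\phi(x_i)|^p\Big)^{1/p}:
 x_0<\dots<x_n \text{ in } J\Big\}.
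\]
The functions in $\cB$ with $\|\phi\|_p:=\var_p(\phi,I)<\infty$ form a Banach
space $V_p$, on which $\sup|\phi|\le\|\phi\|_p$. We write $\BV=V_1$.

Put $\sigma_{\hy}(x)=\frac12$ for $x>\hy$ and $\sigma_{\hy}(x)=-\frac12$ for
$x<\hy$. A complex measure $\mu$ on $\hI$ defines a function
\[
 (\sigma\mu)(x)=\int\sigma_{\hy}(x)\,d\mu(\hy),\qquad \|\sigma\mu\|_1\le\|\mu\| .
\]
Integrals of families of functions are always understood pointwise in this way.

Conversely, a function $\phi$ of bounded variation defines a measure $d\phi$ on
$\hI$. Its atoms are
\[
 d\phi\{x^+\}=\phi(x^+)-\phi(x),\qquad d\phi\{x^-\}=\phi(x)-\phi(x^-),
\]
and the non-atomic part of the Stieltjes measure of $\phi$ is shared equally
between the two copies of the interval. Its total variation is
$\var_1(\phi,I)$, and $d\sigma_{\hy}$ is the unit mass at $\hy$.

\begin{lemma}\label{lem leibniz}
We have $\sigma\,d\phi=\phi$ for $\phi\in\BV$. For any two functions of bounded
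variation,
\begin{equation}\label{leibniz}
 d(\phi\psi)(\hx)=\psi(\hx)\,d\phi(\hx)+\phi(x)\,d\psi(\hx).
\end{equation}
\end{lemma}

\begin{proof}
The germs between two points $x<y$ have $d\phi$-measure $\phi(y)-\phi(x)$. Hence
$(\sigma\,d\phi)(x)=\frac12(\phi(x)-\phi(a))-\frac12(\phi(b)-\phi(x))=\phi(x)$.
On the non-atomic parts (\ref{leibniz}) is the usual product rule. On the atoms
it is the identity
\[
 \phi(\hx)\psi(\hx)-\phi(x)\psi(x)
 =\psi(\hx)\big(\phi(\hx)-\phi(x)\big)+\phi(x)\big(\psi(\hx)-\psi(x)\big).
 \qedhere
\]
\end{proof}

One factor in (\ref{leibniz}) is evaluated at the germ and the other at its base
point. This is why simultaneous jumps will need no special treatment.

\section{A transfer operator and its determinant}

A \emph{system} is an at most countable family of triples $(I_k,f_k,g_k)$. Here
$I_k\subset(a,b)$ is an open interval, $f_k:I_k\to(a,b)$ is continuous and
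strictly monotone with sign $s_k=\pm1$, and $g_k\in\BV$ vanishes outside $I_k$.
We assume
\[
 \sum_k\|g_k\|_1<\infty .
\]
The intervals may overlap. The transfer operator is $L=\sum_kL_k$, where
$L_k\phi=(g_k\phi)\circ f_k^{-1}$ on $f_kI_k$ and $L_k\phi=0$ elsewhere. It is
bounded on $\cB$ and on each $V_p$.

For a word $w=k_1\cdots k_n$, let $I_w$ be the domain of
$f_w=f_{k_n}\circ\dots\circ f_{k_1}$ and $s_w$ its sign. Let $g_w$ be the product
of the $n$ weights along the orbit, extended by zero outside $I_w$. These triples
form a system with operator $L^n$. The map $f_w$ acts on $\hI_w$ by one-sided
limits, and reverses the direction of germs when $s_w=-1$. For a family
$h=(h_k)$ of non-negative weights having one-sided limits, the forward and
backward growth rates are
\[
 \rho_+(h)=\lim_n\Big(\sup_{\hx}\sum_{|w|=n}h_w(\hx)\Big)^{1/n},\qquad
 \rho_-(h)=\lim_n\Big(\sup_{\hy}\sum_{|w|=n}h_w(f_w^{-1}\hy)\Big)^{1/n}.
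\]
Undefined terms count as zero, and the limits exist by submultiplicativity. We
put $\rho_\infty=\rho_+(|g|)$.

Let $\Xi$ be the disjoint union of the $\hI_k$, with the complex measure $\nu$
equal to $s_k\,dg_k$ on the $k$-th piece. For $\xi=(k,\hx)\in\Xi$ write $x_\xi=x$
and $\hy_\xi=f_k\hx$. Define two bounded operators on $\cB$ by
\[
 N\phi=\int_\Xi\phi(x_\xi)\,\sigma_{\hy_\xi}\,d\nu(\xi),\qquad T=L-N .
\]
If $\phi\in\BV$, then $d(L_k\phi)$ is the image of $s_k\,d(\phi g_k)$ under
$f_k$. Lemma \ref{lem leibniz} therefore gives
$T\phi=\sum_ks_k\int g_k(\hx)\sigma_{f_k\hx}\,d\phi(\hx)$, and in particular
\begin{equation}\label{Tn}
 T^n\sigma_{\hx}=\sum_{|w|=n}s_w\,g_w(\hx)\,\sigma_{f_w\hx}.
\end{equation}

\subsection{The kneading determinant}

The kneading coordinate of a germ $\hx$ relative to a point $c\in I$ is
\begin{equation}\label{Theta}
 \Theta_c(\hx,t)=\frac12\sum_{n\ge0}t^n\sum_{|w|=n}s_w\,g_w(\hx)\sgn(f_w\hx-c)
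 =-\sum_{n\ge0}t^n\,(T^n\sigma_{\hx})(c),
\end{equation}
where the sign refers to the order on points and germs. For $|t|<1/\rho_\infty$
the series converges uniformly in $(c,\hx)$. We define
\begin{equation}\label{dMT}
 \dMT(t)=1+\sum_{n\ge1}\frac{t^n}{n!}\int_{\Xi^n}
 \det\Big(\Theta_{x_{\xi_i}}(\hy_{\xi_j},t)\Big)_{i,j=1}^n
 \,d\nu(\xi_1)\cdots d\nu(\xi_n).
\end{equation}
This is the Fredholm series of a bounded kernel. By Hadamard's inequality such a
series converges, and depends holomorphically on the kernel in the uniform norm.

If the system is finite and the weights are step functions, then $\nu$ has finite
support, $N$ has finite rank, and (\ref{dMT}) reduces to
\begin{equation}\label{finite}
 \dMT(t)=\det\big(1-t(1-tT)^{-1}N\big)=\det\big((1-tT)^{-1}(1-tL)\big).
\end{equation}
In the setting of \cite{R} we have $a=c_0<\dots<c_{d+1}=b$, $I_k=(c_k,c_{k+1})$,
and $g_k$ is constant on $I_k$. Put $\psi_0=\sigma_{a^+}+\sigma_{b^-}$ and
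$\psi_j=\sigma_{c_j^+}-\sigma_{c_j^-}$ for $1\le j\le d$. Then
$N\phi=\sum_{j=0}^d\phi(c_j)T\psi_j$, and $\psi_j(c_k)=-\delta_{jk}$ for
$0\le j,k\le d$. So (\ref{finite}) is the determinant of the matrix with entries
\[
 -\big((1-tT)^{-1}\psi_j\big)(c_k)=
 \begin{cases}
 \Theta_{c_k}(a^+,t)+\Theta_{c_k}(b^-,t),& j=0,\\
 \Theta_{c_k}(c_j^+,t)-\Theta_{c_k}(c_j^-,t),& j\ge1 .
 \end{cases}
\]
This is exactly the kneading matrix of \cite{R}.

\subsection{Zeros and poles}

\begin{definition}\label{def adm}
Let $\Gamma\subset\hI$ be a Borel set containing $\hy_\xi$ for $|\nu|$-almost
every $\xi$. A Banach space $X$, continuously embedded in $\cB$, is
\emph{admissible} (for $\Gamma$) if $L$ is bounded on $X$ and
$\mu\mapsto\sigma\mu$ maps the complex measures carried by $\Gamma$ boundedly
into $X$.
\end{definition}

With $\Gamma=\hI$ the last condition says that $\BV$ embeds in $X$. Thus $\cB$
and all the $V_p$ are admissible. Fix an admissible space $X$, and remove a null
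set from $\Xi$ so that $\hy_\xi\in\Gamma$ for all $\xi$. The essential spectrum of
$L$ is the set of $\lambda$ for which $\lambda-L$ is not Fredholm. We denote its
radius by $\ress(L|X)$.

\begin{lemma}\label{lem ess}
The operators $N$ and $T$ are bounded on $X$, and $L$ and $T$ have the same
essential spectrum.
\end{lemma}

\begin{proof}
We have $N=BA$, where $(A\phi)(\xi)=\phi(x_\xi)$ and
$Bh=\int h(\xi)\sigma_{\hy_\xi}d\nu(\xi)$. The maps $A:X\to L^\infty(|\nu|)$ and
$B:L^2(|\nu|)\to X$ are bounded. Let $C$ be any bounded operator on $X$. Then
$K=ACB$ is bounded from $L^2$ to $L^\infty$, so
$\sum_i|Ke_i|^2\le\|K\|^2$ almost everywhere for each finite orthonormal family
$(e_i)$. As $|\nu|$ is finite, $K$ is Hilbert--Schmidt on $L^2$. Hence
$(CN)^2=CBKA$ is compact, and $1\pm CN$ are Fredholm.

If $\lambda-L$ is Fredholm, take for $C$ an inverse modulo compact operators.
Then $C$ is Fredholm, and so is $C(\lambda-T)$, a compact perturbation of $1+CN$.
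Thus $\lambda-T$ is Fredholm. The converse is proved in the same way.
\end{proof}

Let $\Omega$ be the unbounded component of the complement of this essential
spectrum. By the analytic Fredholm theorem \cite[Section XI.8]{GGK}, the
resolvents $R_L=(\lambda-L)^{-1}$ and $R_T=(\lambda-T)^{-1}$ are meromorphic on
$\Omega$, and the coefficients of their principal parts have finite rank. Let
$\Omega'$ be $\Omega$ minus the poles of both. It is connected.

Let $\cA$ be the norm closed algebra of operators on $X$ generated by $1$, $L$
and $N$. It contains $R_L$ and $R_T$ for large $\lambda$. The identity theorem,
applied in the quotient of the space of bounded operators by $\cA$, extends this
to all $\lambda\in\Omega'$. So $\cA$ also contains all their Laurent
coefficients. For $C\in\cA$ put
\[
 [C](\xi,\eta)=(C\sigma_{\hy_\eta})(x_\xi),\qquad
 \tau(C)=\int_\Xi[C](\xi,\xi)\,d\nu(\xi).
\]
The number $\tau(C)$ is a substitute for the trace of $CN$.

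\begin{lemma}\label{lem trace}
The kernel $[C]$ is Borel and bounded by a constant times $\|C\|$. For
$C,C'\in\cA$,
\begin{equation}\label{compose}
 \int[C](\xi,\zeta)\,[C'](\zeta,\eta)\,d\nu(\zeta)=[CNC'](\xi,\eta),
 \qquad \tau(CNC')=\tau(C'NC).
\end{equation}
If $C\in\cA$ has finite rank, then $\tau(C)=\Tr(CN)$.
\end{lemma}

\begin{proof}
We claim that $(x,\hy)\mapsto(C\sigma_{\hy})(x)$ is Borel on $I\times\Gamma$ and
that
\begin{equation}\label{fubini}
 (C\sigma\mu)(x)=\int(C\sigma_{\hy})(x)\,d\mu(\hy)
\end{equation}
for every $\mu$ carried by $\Gamma$. Acting in the variable $x$, the operators
$L$ and $N$ preserve bounded Borel functions of $(x,\hy)$, and by Fubini's theorem
they commute with integration in $\hy$. This proves the claim for polynomials in
$L$ and $N$. It passes to norm limits, because admissibility gives
$\sup|C\sigma\mu|\le{\rm const}\,\|C\|\,\|\mu\|$.

The first identity in (\ref{compose}) is an instance of (\ref{fubini}), and the
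second follows by Fubini's theorem. If $C$ has finite rank, its range is a finite
dimensional space of functions. It therefore has a basis $(e_i)$ with
$e_i(z_j)=\delta_{ij}$ for suitable points $z_j$, and
$C\phi=\sum_i(C\phi)(z_i)e_i$. By (\ref{fubini}),
\[
 \Tr(CN)=\sum_i(CNe_i)(z_i)
 =\int\sum_ie_i(x_\xi)\,(C\sigma_{\hy_\xi})(z_i)\,d\nu(\xi)=\tau(C).\qedhere
\]
\end{proof}

For $\lambda\in\Omega'$ let $D(\lambda)$ be the Fredholm series of the kernel
$-[R_T]$. It is holomorphic on $\Omega'$, and by (\ref{Theta}) it equals
$\dMT(1/\lambda)$ for large $\lambda$. For such $\lambda$ the kernel is small, and
the cycle expansion of the Fredholm series reads, by (\ref{compose}),
\[
 \log D=-\sum_{n\ge1}\frac1n\,\tau\big((R_TN)^{n-1}R_T\big).
\]
We differentiate, using $R_T'=-R_T^2$, the cyclicity in (\ref{compose}), and
$R_L=\sum_{n\ge1}(R_TN)^{n-1}R_T$. The result is
\begin{equation}\label{ode}
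 D'=\tau(R_LR_T)\,D .
\end{equation}
By analytic continuation this holds throughout $\Omega'$.

Now fix $\lambda_0\in\Omega$ and expand $R_L=\sum_iU_iz^i$ and $R_T=\sum_jW_jz^j$
in $z=\lambda-\lambda_0$. If $i+j<0$, one of $U_i$ and $W_j$ has finite rank, so
Lemma \ref{lem trace} gives
\[
 \tau(U_iW_j)=\Tr(U_iW_jN)=\Tr(W_jNU_i).
\]
The principal part of $\tau(R_LR_T)$ is therefore the trace of the principal part
of
\[
 R_TNR_L=R_L-R_T .
\]
The residue of a resolvent is the spectral projection, and the other
coefficients of its principal part are nilpotent. Writing $m_L$ and $m_T$ for
algebraic multiplicities (zero off the spectrum), we get
\[
 \tau(R_LR_T)=\frac{m_L(\lambda_0)-m_T(\lambda_0)}{z}+\text{a holomorphic function}.
\]
Since $D$ is not identically zero, (\ref{ode}) shows that near $\lambda_0$ it is
$z^{m_L(\lambda_0)-m_T(\lambda_0)}$ times a holomorphic function without zeros.
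This proves our main result.

\begin{theorem}\label{thm main}
Consider any system and any admissible space $X$. Let $\Omega$ be the unbounded
component of the complement of the essential spectrum of $L$ on $X$. In $\Omega$
the spectra of $L$ and $T$ consist of isolated eigenvalues of finite
multiplicity. The function $\dMT(1/\lambda)$ extends meromorphically from a
neighbourhood of infinity to $\Omega$, and its order at each $\lambda\in\Omega$ is
\[
 m_L(\lambda)-m_T(\lambda).
\]
In particular $\dMT$ is meromorphic for $|t|<1/\ress(L|X)$.
\end{theorem}

\begin{corollary}\label{cor BV}
For every system, $\ress(L|\BV)\le\rho_\infty$. A number $\lambda$ with
$|\lambda|>\rho_\infty$ is an eigenvalue of $L$ on $\BV$ if and only if
$\dMT(1/\lambda)=0$, and its algebraic multiplicity is the order of this zero.
\end{corollary}

\begin{proof}
By (\ref{fubini}), $T^n\phi=\int T^n\sigma_{\hx}\,d\phi(\hx)$. With (\ref{Tn})
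this gives $\|T^n\|\le\sup_{\hx}\sum_{|w|=n}|g_w(\hx)|$ on $\BV$. So $T$ has no
spectrum in $|\lambda|>\rho_\infty$, and Lemma \ref{lem ess} and Theorem
\ref{thm main} apply.
\end{proof}

\begin{remark}
In the setting of \cite{R} one may take $\Gamma$ finite. The closure of the step
functions in $\BV$ is then admissible, and the same argument gives
\cite[Theorem 3.1]{R}. Our functions carry the one additional value
$\phi(a)=-\phi(b)$. As $L$ ignores it, the non-zero spectrum is unaffected.
\end{remark}

\subsection{Counting fixed points}

The next formula identifies $\dMT$ with the sharp determinant of \cite{BR} when
the weights are continuous. It also shows how a jump at a periodic point is to be
counted. For constant weights on a partition it is the zeta function identity of
\cite{RT}. A fixed germ is called attracting if the points close to its base
point, on its side, are moved strictly towards the base point.

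\begin{proposition}\label{prop lef}
For small $t$ we have $\dMT(t)=\exp\big(-\sum_{n\ge1}\Lambda_nt^n/n\big)$, where
\[
 \Lambda_n=\sum_{|w|=n}\Lambda_w,\qquad
 \Lambda_w=\frac{s_w}{2}\int_{\hI_w}\sgn(z-f_w\hz)\,dg_w(\hz).
\]
If $f_w$ has finitely many fixed points in $I_w$, then
\begin{equation}\label{fixed}
 \Lambda_w=\sum_{f_wz=z}g_w(z)\;-
 \sum_{\substack{f_w\hz=\hz\\ \text{\rm attracting}}}g_w(\hz).
\end{equation}
\end{proposition}

\begin{proof}
Take $X=\BV$. Expanding (\ref{ode}) at infinity gives the exponential formula with
$\Lambda_n=\sum_{i+j=n-1}\tau(L^iT^j)$. Expand $L^i$ over words $u$ and $T^j$ over
words $v$, using (\ref{Tn}). In the integral against $s_k\,dg_k(\hx)$ substitute
$\hx=f_u\hz$. With $w=ukv$ this yields
\[
 \tau(L^iT^j)=\sum_{|u|=i,\ k,\ |v|=j}s_w\int\sigma_{f_w\hz}(z)\;
 g_u(z)\,g_v(f_{uk}\hz)\,d(g_k\circ f_u)(\hz),
\]
where the empty word has weight $1$. By repeated use of (\ref{leibniz}), the sum of
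the measures $g_u(z)g_v(f_{uk}\hz)\,d(g_k\circ f_u)$ over the factorizations of a
fixed word $w$ is $dg_w$. This gives the first formula.

For (\ref{fixed}), let $J=(\alpha,\beta)$ be a component of $I_w$ minus the fixed
points, say with $f_wx>x$ on $J$. On $\hJ$ we have $\sgn(z-f_w\hz)=-1$, except at
$\beta^-$ if this germ is fixed, in which case it is attracting. Since $g_w$
vanishes at the ends of $I_w$, the contribution of $\hJ$ to $\Lambda_w$ is, for
either value of $s_w$, equal to $\frac12(g_w(\alpha)+g_w(\beta))$, less
$g_w(\beta^-)$ if $\beta^-$ is fixed. The case $f_wx<x$ is symmetric. Now sum over
$J$.
\end{proof}

\subsection{The choice of space}

We first determine how large a disc Theorem \ref{thm main} can give. Fix $\Gamma$,
and regard $\Theta$ as a function of $t$ with values in the bounded Borel
functions on $I\times\Gamma$. Let $R_\Theta$ be the radius of the largest disc to
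which it extends meromorphically, the coefficients of the principal parts being
kernels of finite rank.

\begin{proposition}\label{prop best}
$R_\Theta$ is the supremum of $1/\ress(L|X)$ over the spaces $X$ admissible for
$\Gamma$.
\end{proposition}

\begin{proof}
If $X$ is admissible, $-((1-tT)^{-1}\sigma_{\hx})(c)$ gives such an extension for
$|t|<1/\ress(L|X)$.

Conversely, let $1/r<R_\Theta$, with no pole on $|t|=1/r$. Integration against
$-\Theta$ defines an operator $G(t)$ from the measures on $\Gamma$ to $\cB$, and
$(1-tT)G(t)=\sigma$ by analytic continuation. Hence the operators
\[
 Q_n=\frac1{2\pi i}\oint_{|t|=1/r}t^{-n-1}G(t)\,dt,\qquad n\ge0,
\]
satisfy $TQ_n=Q_{n+1}$ and $\|Q_n\|=O(r^n)$. By the residue theorem the ranges of
the operators $T^n\sigma-Q_n$ together span a finite dimensional space $E$, which
is $T$-invariant. Let $X$ consist of the sums $e+\sum_nr^{-n}Q_n\mu_n$ with
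$e\in E$ and $\sum_n\|\mu_n\|<\infty$. Its norm is the infimum of
$\sup|e|+\sum_n\|\mu_n\|$ over all representations. This is a Banach space
embedded in $\cB$, and $\sigma=(\sigma-Q_0)+Q_0$ maps boundedly into it. Both $T$
and $N$ are bounded on $X$, so $X$ is admissible. On $X/E$ the norm of $T$ is at
most $r$. By Lemma \ref{lem ess}, $\ress(L|X)\le r$.
\end{proof}

\begin{remark}
In the setting of \cite{R}, let $\Gamma$ consist of the images of the germs at the
cutting points. Let $\rho_c\le\rho_\infty$ be the largest upper growth rate of the
weights along these finitely many orbits. For $r>\rho_c$ the construction gives
$E=0$ and $\|T\|\le r$. So the zeros of $\dMT$ in $|t|<1/r$ are exactly the inverse
eigenvalues on $X$ there, with multiplicity, including those beyond
$1/\rho_\infty$. Spaces adapted to the orbits of the discontinuities were
constructed in \cite{BCJ}.
\end{remark}

Explicit discs come from the spaces $V_p$, through a version of Schur's test.

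\begin{proposition}\label{prop Vp}
Consider a finite system, and let $1<p<\infty$ and $1/p+1/q=1$. Suppose that
$|g_k|\le\alpha_k\beta_k$, where $\alpha_k,\beta_k\ge0$ have bounded variation and
vanish outside $I_k$. Then
\[
 \ress(L|V_p)\le\rho_-(\alpha^q)^{1/q}\,\rho_+(\beta^p)^{1/p}.
\]
\end{proposition}

\begin{proof}
Put $S_-=\sup_{\hy}\sum_k\alpha_k(f_k^{-1}\hy)^q$ and
$S_+=\sup_{\hx}\sum_k\beta_k(\hx)^p$. It suffices to prove
$\ress(L|V_p)\le4S_-^{1/q}S_+^{1/p}$, since we may apply this to $L^n$ and take
$n$-th roots.

Given $\eps>0$, choose a finite set $P$ containing $a$, $b$ and the ends of all the
$f_kI_k$, with the following property. Whenever a component $J$ of $I\setminus P$
lies in $f_kI_k$, the oscillations of $\alpha_k$ and $\beta_k$ on $J_k=f_k^{-1}J$
are at most $\eps$, and $\var_1(g_k,J_k)\le\eps^2$. With
$\alpha_{kJ}=\inf_{J_k}\alpha_k+2\eps$ and $\beta_{kJ}=\inf_{J_k}\beta_k+2\eps$ we
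have
\[
 \sup_{J_k}|g_k|+\var_1(g_k,J_k)\le\alpha_{kJ}\beta_{kJ}.
\]

Let $P'$ consist of $a$, $b$ and the ends of all the $J_k$, and let $\phi\in V_p$
vanish on $P'$. Then $L\phi$ vanishes on $P$, and
$\var_p(L\phi,\overline J)\le\sum_k\alpha_{kJ}\beta_{kJ}\var_p(\phi,\overline{J_k})$.
The function $\kappa(x)=\var_p(\phi,[a,x])^p$ is non-decreasing, and
$\var_p(\phi,\overline{J_k})^p\le d\kappa(\hJ_k)$. An increment of $L\phi$ across
points of $P$ is the sum of two increments, each within one $\overline J$. By
H\"older's inequality,
\begin{align*}
 \|L\phi\|_p^p&\le2^p\sum_J\var_p(L\phi,\overline J)^p
 \le2^p\sum_J\Big(\sum_k\alpha_{kJ}^q\Big)^{p/q}\sum_k\beta_{kJ}^p\,d\kappa(\hJ_k)\\
 &\le2^p\big(S_-+O(\eps)\big)^{p/q}\big(S_++O(\eps)\big)\,\|\phi\|_p^p .
\end{align*}
Finally, $(E\phi)(x)=\phi(\max(P'\cap[a,x]))$ defines an operator on $V_p$ of finite
rank and norm at most one, and $\phi-E\phi$ vanishes on $P'$ for every $\phi$. Thus
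$\|L-LE\|\le4S_-^{1/q}S_+^{1/p}+o(1)$ as $\eps\to0$.
\end{proof}

\begin{example}\label{ex tree}
On $[0,1]$ take the two branches of $x\mapsto2x \bmod 1$ with the constant weight
$\omega=e^{i\theta}$, and their inverses $x/2$ and $(x+1)/2$ with the weight
$\bar\omega$. Here $\rho_+(|g|)=\rho_-(|g|)=3$. Take $\alpha=2^{-1/4}$ on the
expanding branches, $\alpha=2^{1/4}$ on the contracting ones, and $\beta=1/\alpha$.
Proposition \ref{prop Vp} gives $\ress(L|V_2)\le\sqrt8$.

To compute $\dMT$, let $\chi$ and $\delta$ be the characteristic functions of
$(0,1)$ and $\{\frac12\}$. Then $N\phi=\phi(0)e+\omega\phi(\frac12)\chi$, where
\[
 e=(\omega+\bar\omega)(\sigma_{0^+}+\sigma_{1^-})
 +\bar\omega\big(\sigma_{(1/2)^-}+\sigma_{(1/2)^+}\big),
 \qquad e(0)=-(\omega+2\bar\omega).
\]
By (\ref{finite}), $1/\dMT(t)=\det(1+t(1-tL)^{-1}N)$. Since $\chi$ and all images
under $L$ vanish at $0$, this $2\times2$ determinant is triangular:
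\[
 1/\dMT(t)=\big(1-(\omega+2\bar\omega)t\big)\big(1+\omega tH(t)\big),
 \qquad H(t)=\big((1-tL)^{-1}\chi\big)(\tfrac12).
\]
From $L\chi=(2\omega+\bar\omega)\chi-\bar\omega\delta$ we get
$1=(1-(2\omega+\bar\omega)t)H+\bar\omega tW$, where
$W=((1-tL)^{-1}\delta)(\frac12)$. The series $W$ counts closed walks at the root
$\frac12$ of the binary tree of dyadic rationals, so $W=1+2t^2W^2$. Altogether
\[
 \dMT(t)=\frac{1-(2\omega+\bar\omega)t}{1-(\omega+2\bar\omega)t}\cdot
 \frac{4}{3-8t\cos\theta+\sqrt{1-8t^2}} .
\]
The last denominator has positive real part for $|t|\le1/\sqrt8$, and
$|2\omega+\bar\omega|^2=1+8\cos^2\theta$. For small $\theta>0$ there are thus a zero
and a pole in $1/3<|t|<1/\sqrt8$. By Theorem \ref{thm main} they correspond to
eigenvalues of $L$ and of $T$ on $V_2$. There are branch points at $\pm1/\sqrt8$.
Hence $\ress(L|V_2)=\sqrt8$, and no admissible space does better.
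\end{example}

\section{Weights of bounded $p$-variation}\label{sec rough}

From now on there are finitely many branches and the $I_k$ are disjoint, so that
they define one map $f$. Fix $1<p<\infty$ and $1/p+1/q=1$. We only assume that
$g_k\in V_p$, and put $g=\sum_kg_k$. This includes piecewise H\"older weights of
exponent $1/p$. Quasi-compactness for the weight $1/|f'|$ in this class goes back to
Keller \cite{K}. Set
\[
 \rho_q=\rho_q(g)=\lim_n\Big(\sum_{|w|=n}\sup|g_w|^q\Big)^{1/(qn)} .
\]
By submultiplicativity the limit is an infimum.

Let $F_n$ be the largest number of fixed points of a single $f_w$ with $|w|=n$. If
all $F_n$ are finite, we define the power series $\dMT$ by Proposition
\ref{prop lef} and (\ref{fixed}). Coefficient by coefficient it is the limit of the
finite kneading determinants (\ref{finite}) of any step weights tending uniformly
to $g$. Following Ruelle \cite{Ru}, we may also choose one fixed point $z_w$ of each
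$f_w$ which has any, and put
\[
 \dR(t)=\exp\Big(-\sum_{n\ge1}\frac{t^n}nZ_n\Big),\qquad Z_n=\sum_{|w|=n}g_w(z_w).
\]

\begin{theorem}\label{thm rough}
We have $\ress(L|V_p)\le\rho_q$. For any choice of the $z_w$, the function $\dR$ is
holomorphic for $|t|<1/\rho_q$. Its zeros there are the inverses of the eigenvalues
of $L$ on $V_p$ of modulus greater than $\rho_q$, with their algebraic
multiplicities. If all $F_n$ are finite and $\limsup_nF_n^{1/n}\le1$, the same holds
for $\dMT$.
\end{theorem}

\begin{proof}
The method is a telescoping over cylinders, as in \cite{H,BK}, here without a Markov
extension. Fix $r>\rho_q$. We write $O^*(r^n)$ for a quantity bounded by $r^n$ times
a polynomial in $n$.

\emph{Step 1: a finer partition.} Given $\eps>0$, cut the $I_k$ at finitely many
points, say $M$, so that $g$ oscillates by at most $\eps$ on each resulting open
interval. Keep each new cutting point as a branch whose domain is that point. Then
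$L$ is unchanged. Letters and words now refer to the new branches, unless called
old. Sums run over words with $I_w\ne\emptyset$. For a given length these cylinders
are disjoint, and each is an open interval or a point. We put $I_\emptyset=(a,b)$.

Let $\gamma_k=\sup_{I_k}|g|+\eps$, and let $\gamma_w$ be the product of the
$\gamma_k$ over the letters of $w$. We have $\gamma_k\le|g|+2\eps$ on $I_k$, and an
old cylinder of length $n$ contains at most $2nM+1$ new ones. Since $\rho_q$ is an
infimum, $\rho_q(|g|+2\eps)<r$ for small $\eps$. We fix such an $\eps$ and obtain
\begin{equation}\label{gamma}
 \Big(\sum_{|w|=n}\gamma_w^q\Big)^{1/q}=O(r^n),\qquad
 \|g_w\|_p\le\big(2+n\|g\|_p/\eps\big)\gamma_w\quad(|w|=n\ge1).
\end{equation}
The second estimate follows by varying one factor of $g_w$ at a time.

\emph{Step 2: the essential spectrum.} Let $\chi_w$ be the characteristic function
of $I_w$, and pick any points $x_w\in I_w$. For $\phi\in V_p$,
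\[
 \|(\phi-\phi(x_w))\chi_w\|_p\le3\var_p(\phi,I_w),\qquad
 \sum_{|w|=n}\var_p(\phi,I_w)^p\le\|\phi\|_p^p .
\]
If $\psi$ vanishes outside $I_w$ and $|w|=n\ge1$, then
$\|L^n\psi\|_p=\|g_w\psi\|_p\le2\|g_w\|_p\|\psi\|_p$. So (\ref{gamma}) and H\"older's
inequality give
\begin{equation}\label{LY}
 \sum_{|w|=n}\big\|L^n\big((\phi-\phi(x_w))\chi_w\big)\big\|_p=O^*(r^n)\,\|\phi\|_p .
\end{equation}
With $E_n\phi=\sum_{|w|=n}\phi(x_w)\chi_w$ it follows that
$\|L^n-L^nE_n\|=O^*(r^n)$. As $E_n$ has finite rank and $r>\rho_q$ was arbitrary,
$\ress(L|V_p)\le\rho_q$.

We may now assume that no eigenvalue has modulus $r$. Let $\Pi$ be the spectral
projection for $|\lambda|>r$ and $Q=1-\Pi$. Then $\Pi$ has finite rank and
$\|L^nQ\|=O(r^n)$.

\emph{Step 3: a trace estimate.} We claim that
\begin{equation}\label{trace}
 \sum_{|w|=n}(L^n\chi_w)(x_w)=\Tr(\Pi L^n)+O^*(r^n).
\end{equation}
The left side is $\Tr(L^nE_n)$, and $\Tr(\Pi L^nE_n)=\Tr(\Pi L^n)+O^*(r^n)$ by
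Step 2. It remains to bound $\Tr(QL^nE_n)$.

Put $G_k=L\chi_k$, so that $|G_k|\le\gamma_k$ and $L\chi_{kv}=G_k\chi_v$. Define
\[
 Y_\emptyset=\chi_\emptyset,\quad
 Y_{kv}=L^{|v|}\big((G_k-G_k(x_v))\chi_v\big),\qquad
 c(\emptyset,v)=1,\quad c(ku,v)=G_k(x_{uv})\,c(u,v).
\]
Then $|c(u,v)|\le\gamma_u$, and $\sum_{|v|=j}\|Y_v\|_p=O^*(r^j)$ by (\ref{LY}).
Iterating the identity $L^{|v|+1}\chi_{kv}=G_k(x_v)L^{|v|}\chi_v+Y_{kv}$ gives
$L^n\chi_w=\sum_{w=uv}c(u,v)Y_v$. Therefore
\begin{equation}\label{remainder}
 \Tr(QL^nE_n)=\sum_{j=0}^n\sum_{|v|=j}\ell_{v,n-j}(QY_v),\qquad
 \ell_{v,m}(\phi)=\sum_{|u|=m,\ I_{uv}\ne\emptyset}c(u,v)\,\phi(x_{uv}).
\end{equation}
These functionals satisfy
\[
 \ell_{v,m+1}(\phi)-\ell_{v,m}(L\phi)
 =\sum_{|u|=m}\ \sum_{k:\,x_{uv}\in f_kI_k}
 c(ku,v)\big(\phi(x_{kuv})-\phi(f_k^{-1}x_{uv})\big).
\]
The two points in each difference lie in $I_{kuv}$. By (\ref{gamma}) and H\"older's
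inequality the right side is $O(r^m)\|\phi\|_p$, uniformly in $v$. Telescoping from
$\ell_{v,m}(Q\phi)$ to $\ell_{v,0}(L^mQ\phi)=(L^mQ\phi)(x_v)$, we find
\[
 |\ell_{v,m}(Q\phi)|\le\|L^mQ\phi\|_p+\sum_{i=0}^{m-1}O(r^i)\,\|L^{m-1-i}Q\phi\|_p
 =O^*(r^m)\,\|\phi\|_p .
\]
Inserting this in (\ref{remainder}) proves (\ref{trace}).

\emph{Step 4: comparison with $Z_n$.} Call $w$ \emph{exceptional} if $I_w$ is open
and one of the two end germs of $\hI_w$ stays in $\hI_w$ under all iterates of $f_w$.
For some $j<n=|w|$, the $j$-th image of that germ under $f$ is an end germ of some
$\hI_k$. The itinerary of this image begins with the $j$-th cyclic shift of $w$. So
there are only $O(n)$ exceptional words of length $n$, and each has $\gamma_w=O(r^n)$.

We now specify the $x_w$. If $f_w$ has a fixed point, let $x_w$ be one, taking the
point chosen for the old word whenever it lies in $I_w$. Then
$(L^n\chi_w)(x_w)=g_w(x_w)$. Otherwise take $x_w\notin f_wI_w$ if possible, so that
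$(L^n\chi_w)(x_w)=0$. In the remaining case $I_w\subset f_wI_w$ and there is no fixed
point, so $I_w=(\alpha,\beta)$ is open. If, say, $f_wx>x$ on $I_w$, the inclusion
forces $f_w\alpha^+=\alpha^+$. Thus $w$ is exceptional. We conclude from
(\ref{trace}) that
\begin{equation}\label{Zprime}
 Z_n':=\sum_{|w|=n,\ f_wx_w=x_w}g_w(x_w)=\Tr(\Pi L^n)+O^*(r^n).
\end{equation}

An old word contributes equally to $Z_n$ and $Z_n'$ unless it has fixed points $z<z'$
in different new cylinders. In that case $[z,z']$ is $f^n$-invariant, and $f^j[z,z']$
contains a new cutting point for some $j<n$. The old word is determined by $j$ and the
itinerary of this point. So there are at most $nM$ such old words, each with at most
$2nM+1$ new cylinders. Hence $Z_n-Z_n'=O^*(r^n)$, and
\[
 \dR(t)=\det(1-t\Pi L)\,e^{h(t)}
\]
with $h$ holomorphic for $|t|<1/r$. Letting $r$ decrease to $\rho_q$ proves the
assertion on $\dR$.

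\emph{Step 5: comparison with $\Lambda_n$.} By (\ref{fixed}), $\Lambda_n$ is a sum over
the fixed points and attracting fixed germs of $f^n$. We group its terms according to
the new words and call the partial sums $\Lambda_w$. The exceptional words contribute
$(F_n+1)\,O^*(r^n)$. For the other words no end germ is fixed, so $\Lambda_w=0$ if
there is no fixed point. If there is one, and $I_w$ is a point or $f_w$ is decreasing,
then $\Lambda_w=g_w(x_w)$.

Suppose finally that $w$ is not exceptional and $f_w$ is increasing, with fixed points
$z_1<\dots<z_s$. Neither $z_1^-$ nor $z_s^+$ attracts, since otherwise an end germ would
stay in $\hI_w$. Each of the $s-1$ gaps has exactly one attracting germ. Hence
\[
 |\Lambda_w-g_w(x_w)|\le F_n\osc(g_w,[z_1,z_s])
 \le\frac{F_n}{\eps}\sum_{j=0}^{n-1}\gamma_{w^{(j)}}\var_p(g,I_{w^{(j)}}),
\]
where $w^{(j)}$ is the $j$-th cyclic shift of $w$. Here we used
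$\gamma_{w^{(j)}}=\gamma_w$, and $f^j[z_1,z_s]\subset I_{w^{(j)}}$, which holds because
$[z_1,z_s]$ is $f_w$-invariant. Summing over $w$ with (\ref{gamma}) and H\"older's
inequality gives $\Lambda_n-Z_n'=(F_n+1)\,O^*(r^n)$. The assertion on $\dMT$ now follows
from (\ref{Zprime}) as in Step 4.
\end{proof}

\begin{remark}
Without a condition on the fixed points, $\dMT$ has no continuous extension from BV
weights to $V_p$ weights, for any $p>1$. Take one increasing branch whose fixed points
form an infinite increasing sequence, alternately attracting and repelling. Let the
weight be a sum of $m$ disjoint triangular bumps. The $j$-th bump has its top, of height
$1/j$, at the $j$-th repelling point, and its support contains no other fixed point.
These weights converge in $V_p$ as $m\to\infty$, whereas
$\Lambda_1=\sum_{j\le m}1/j$ diverges.
\end{remark}

\begin{example}
The radius in Theorem \ref{thm rough} is optimal for every $p$. Let $f(x)=3x\bmod1$,
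with branches $0,1,2$. Put $a_j=2^{-j/p}/j$ for $j\in\{2,4,8,\dots\}$ and $a_j=0$ for all
other $j\ge0$. Let $g=1$ on $I_0\cup I_2$, let $g=a_j$ on $I_{1w1}$ for $w\in\{0,2\}^j$,
and let $g=0$ elsewhere. These intervals are disjoint and $\sum_j2^ja_j^p<\infty$, so
$g\in V_p$.

The words without the letter $1$ contribute $2^n$ to $\sum_{|w|=n}\sup|g_w|^q$. Those in
which it occurs $m\ge1$ times contribute at most
$n2^{n-m}(\sum_ja_j^q)^{m-1}\le n2^{n-m}$. Hence $\rho_q=2^{1/q}$.

Every word other than $0^n$ and $2^n$ has exactly one fixed point, and no germ attracts.
The periodic orbits avoiding $I_1$ give the factor $(1-2t)/(1-t)^2$. Decomposing the others
at their visits to $I_1$, we obtain
\[
 \dMT(t)=\dR(t)=\frac{1-2t}{(1-t)^2}
 \Big(1-t\sum_{j=2,4,8,\dots}\frac{(2^{1/q}t)^j}{j}\Big).
\]
By Hadamard's gap theorem the circle $|t|=1/\rho_q$ is a natural boundary.
\end{example}

\end{document}
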